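\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Arg}{\operatorname{Arg}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Cs}{\mathbb{C}\setminus\{0\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Counting the $\alpha$-points of functions generating\\
P\'olya frequency sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ generate a totally positive sequence, possibly doubly infinite, and let $p$ and
$k\ge2$ be coprime integers. Dyachenko proved that for $\Im\alpha^k\ne0$ the solutions of
$z^pR(z^k)=\alpha$ are simple, have distinct absolute values and visit $2k$ equal sectors in
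a fixed cyclic order. He also described the case $\Im\alpha^k=0$, where double solutions
can occur. We derive both statements from one estimate of a winding number, obtained by
applying Rouch\'e's argument to two arcs of a circle. The same estimate locates the solution
nearest to the origin.
\end{abstract}

{\small\noindent
Keywords: $\alpha$-points, totally positive sequences, argument principle.\\
Mathematics Subject Classification: 30C15, 30D15.}

\section{Introduction}

The subject of this note is the equation $z^pR(z^k)=\alpha$, whose solutions were localized by
Dyachenko in~\cite{D15}, following his treatment of the case $k=2$ in~\cite{D13}. His result
shows, for instance, that the zeros of
\[
\sum_{n=0}^\infty \frac{(\pm iq)^{n(n-1)/2}}{n!}\,z^n,\qquad 0<q\le1,
\]
are simple and have distinct absolute values, which is a special case of a conjecture of Sokal.
We give a short proof of the general localization theorem. Its only tool is the argument
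principle.

\paragraph*{Definitions.}
A sequence $(\rho_n)_{n\in\mathbb Z}$ is \emph{totally positive}, or a \emph{P\'olya frequency
sequence}, if the matrix $(\rho_{n-j})$ has no negative minors. By~\cite{AESW,Edrei}, the
generating function of a nonzero sequence of this kind, other than a two-sided geometric
progression, is $R(w)=Cw^jf(w)/g(w)$, where $C>0$, $j\in\mathbb Z$ and
\begin{equation}\label{eq:fg}
f(w)=e^{Aw+A_0/w}\prod_\nu\Bigl(1+\frac w{a_\nu}\Bigr)\prod_\nu\Bigl(1+\frac1{c_\nu w}\Bigr),
\qquad
g(w)=\prod_\mu\Bigl(1-\frac w{b_\mu}\Bigr)\prod_\mu\Bigl(1-\frac1{d_\mu w}\Bigr).
\end{equation}
Here $A,A_0\ge0$ and $a_\nu,b_\mu,c_\nu,d_\mu>0$; each product is empty, finite or absolutely
convergent. The factors $C$ and $w^j$ can be absorbed into $\alpha$ and $z^p$. So, as
in~\cite{D15}, we work with
\begin{equation}\label{eq:G}
G(z)=z^p\,\frac{f(z^k)}{g(z^k)}\not\equiv z^p,\qquad k\ge2,\quad \gcd(|p|,k)=1 .
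\end{equation}
Put $e_j=\exp(i\pi j/k)$ and
\[
Q_j=\Bigl\{re^{i\theta}:\ r>0,\ \frac{j\pi}k<\theta<\frac{(j+1)\pi}k\Bigr\},\qquad j\in\mathbb Z,
\]
and let $\overline Q_j$ be the closure of $Q_j$ in $\Cs$. The function $G$ has the symmetries
\begin{equation}\label{eq:sym}
G(e_{2m}z)=e_{2pm}G(z),\qquad G(\overline z)=\overline{G(z)} .
\end{equation}
Throughout, we fix a nonzero number
\[
\alpha=|\alpha|e^{i\pi\tau/k},\qquad \tau\in\mathbb R,
\]
so that $\Im\alpha^k=0$ exactly when $\tau$ is an integer. The \emph{$\alpha$-points} of $G$ are
the zeros of $G-\alpha$ in $\Cs$, with their multiplicities.%
\footnote{Nothing is lost at the origin: if $G$ is holomorphic there, then $G(0)=0$
by~\eqref{eq:sym}.}
For real $x,y$, the notation $x\equiv y\pmod{2k}$ means $x-y\in2k\mathbb Z$.

\paragraph*{Results.}
Theorems~\ref{th:nonreal} and~\ref{th:real} below are the two halves of the main result
of~\cite{D15} (Theorems~19 and~21 there), in their full generality.
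Corollary~\ref{cor:first} gives the position of the first $\alpha$-point (Theorems~22 and~23
there). These statements are Dyachenko's; our contribution is the proof.

The original proof starts from the fact that $w(\ln w^{p/k}R(w))'$ maps the upper half-plane into
itself. From this it shows that the argument of $w^{p/k}R(w)$ grows along the arcs of a level set
of the absolute value, and it joins consecutive arcs. Separate lemmas bound the multiplicities
and examine each type of real interval between the zeros, the poles, the origin and infinity.

We replace these steps by a count. Raising the equation to the $k$th power turns it into
$U(w)=\alpha^kV(w)$, where $w=z^k$. Every circle $|w|=r$ consists of two arcs, and each side of the
equation dominates on one of them. Hence the winding number of $U-\alpha^kV$ is within $1$ of a
continuous function $\varphi(r)$, which is the argument of $U/V$ at the junction of the arcs
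divided by~$\pi$ (Lemma~\ref{lem:count}). It follows that the $n$th solution $w_n$ satisfies
\[
n-1\le\varphi(|w_n|)\le n
\]
(Lemma~\ref{lem:index}). The multiplicities, the separation of absolute values and the order of
the sectors are all read off from this inequality, whether $\alpha^k$ is real or not. We take no
derivatives, and we do not need to know that $\varphi$ is monotone.

Several ingredients come from earlier work. The monotonicity of the absolute value on
semicircles and the use of the symmetries~\eqref{eq:sym} are taken from~\cite{D13,D15}. For
$k=2$, the curve traced by the junction and the argument along it appear
in~\cite[Section~3.3]{D13}. Cutting a circle where the absolute value of a function crosses a given
level is a familiar device of value distribution theory; compare Cartan's
identity~\cite[Chapter~1]{Hayman}. The closest precedent for the count concerns trinomials, which
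correspond to $f(w)=1+w$ and $g=1$. Bohl~\cite{Bohl} expressed the number of their roots in a disc
through the angles of a triangle. By varying the radius in his formula, Theobald and
de~Wolff~\cite[Section~4]{TdW} deduced that a circle centred at the origin carries at most two
roots, and Lemma~\ref{lem:index} makes a similar step. For symbols of banded totally positive
Toeplitz matrices, Rouch\'e's theorem on whole circles is used to separate roots
in~\cite{Manas}.

\section{Connection between the argument and the number of zeros}

Put
\[
U(w)=w^pf(w)^k,\qquad V(w)=g(w)^k,\qquad \gamma=\alpha^k,\qquad D=U-\gamma V .
\]
These functions are holomorphic in $\Cs$. The function $U$ is positive on $(0,\infty)$ and has only
negative zeros, while $V$ is positive on $(-\infty,0)$ and has only positive zeros.

For $w=re^{i\theta}$, $t>0$ and $\epsilon\in\{1,-1\}$ we have
\[
|e^{Aw+A_0/w}|=e^{(Ar+A_0/r)\cos\theta},\qquad
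|1\pm tw^\epsilon|^2=1\pm2tr^\epsilon\cos\theta+t^2r^{2\epsilon}.
\]
At least one factor in~\eqref{eq:fg} is not constant. Therefore $|U/V|$, regarded as a continuous
function with values in $[0,\infty]$, is even in $\theta$ and strictly decreasing for
$0\le\theta\le\pi$. Thus for each $r>0$ there is a unique $\vartheta(r)\in[0,\pi]$ such that, at the
points $re^{\pm i\theta}$,
\begin{equation}\label{eq:arcs}
|U|>|\gamma V|\quad\text{if } 0\le\theta<\vartheta(r),\qquad\qquad
|U|<|\gamma V|\quad\text{if } \vartheta(r)<\theta\le\pi .
\end{equation}
For a fixed $\theta$, either strict inequality survives a small change of $r$, so $\vartheta$ is
continuous. Neither $U$ nor $V$ vanishes at the point
\[
\omega(r)=re^{i\vartheta(r)} .
\]
Indeed, this point is non-real unless $\vartheta(r)=0$ or $\vartheta(r)=\pi$, and in these cases
\eqref{eq:arcs} gives $|\gamma V(r)|\ge U(r)>0$ or $|U(-r)|\ge|\gamma|V(-r)>0$, respectively.

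Let $u$ be the continuous branch of $\arg U$ in $\mathbb C\setminus(-\infty,0]$ that vanishes on
the positive semi-axis. Let $v$ be the continuous branch of $\arg V$ in
$\mathbb C\setminus[0,\infty)$ that vanishes on the negative semi-axis. Both change sign under
complex conjugation. On the cuts, away from the origin and the zeros, we define them by their
limits from the upper half-plane. Then
\[
\varphi(r)=\frac{u(\omega(r))-v(\omega(r))}{\pi}
\]
is a continuous function of $r>0$.

\begin{lemma}\label{lem:count}
Suppose that $D$ has no zeros on the circle $|w|=r$, and let $2\pi N(r)$ be the increment of
$\arg D$ along this circle, traversed anticlockwise. Then $|N(r)-\varphi(r)|\le1$.
\end{lemma}

\begin{proof}
Split the circle into the arcs
\[
C_1:\ -\vartheta(r)\le\theta\le\vartheta(r),\qquad\qquad
C_2:\ \vartheta(r)\le\theta\le2\pi-\vartheta(r),
\]
one of which may be a single point. The function $U$ has no zeros on $C_1$, and its argument gains
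$2u(\omega(r))$ there. The function $V$ has no zeros on $C_2$, and its argument gains
$-2v(\omega(r))$ there. These increments add up to $2\pi\varphi(r)$. Now write
\[
D=U\cdot\Bigl(1-\frac{\gamma V}{U}\Bigr)\quad\text{on } C_1,\qquad\qquad
D=-\gamma V\cdot\Bigl(1-\frac{U}{\gamma V}\Bigr)\quad\text{on } C_2 .
\]
By~\eqref{eq:arcs}, each bracket has positive real part at the inner points of its arc, so its
argument changes by at most $\pi$ along that arc. Hence $|2\pi N(r)-2\pi\varphi(r)|\le2\pi$.
\end{proof}

\begin{lemma}\label{lem:index}
The zeros of $D$ in $\Cs$, repeated according to multiplicity, can be arranged in a sequence
$(w_n)_{n\in I}$, where $I$ is a set of consecutive integers, so that $|w_n|$ is non-decreasing and
\[
n-1\le\varphi(|w_n|)\le n .
\]
\end{lemma}

\begin{proof}
We have $D\not\equiv0$ by~\eqref{eq:arcs}. By the argument principle for an annulus, $N$ is an
integer-valued step function whose jump at $r$ is the number of zeros on the circle $|w|=r$. Give
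these zeros the indices $n$ with
\begin{equation}\label{eq:numbering}
N(r-0)<n\le N(r+0).
\end{equation}
Since $\varphi$ is continuous, Lemma~\ref{lem:count} yields
\[
n-1\le N(r+0)-1\le\varphi(r)\le N(r-0)+1\le n. \qedhere
\]
\end{proof}

\section{Location of \texorpdfstring{$\alpha$}{alpha}-points in the sectors}

We return to the variable $z$ by means of the identity
\begin{equation}\label{eq:power}
G(z)^k-\alpha^k=\frac{D(z^k)}{V(z^k)},
\end{equation}
in which $D$ and $V$ have no common zeros. Let $D(w)=0$. As $z$ runs over the $k$th roots of $w$,
the value $G(z)$ runs once over all $k$th roots of $\alpha^k$, by~\eqref{eq:sym} and the
coprimality of $p$ and $k$. Hence $z\mapsto z^k$ is a bijection from the $\alpha$-points of $G$ onto
the zeros of $D$. It preserves multiplicities, because the $k$th power is locally invertible
near $z\ne0$ and near $\alpha\ne0$.

Let $z_n$ be the $\alpha$-point with $z_n^k=w_n$, and put $\varphi_n=\varphi(|z_n|^k)$. The sequence
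$(z_n)_{n\in I}$ lists all $\alpha$-points, with multiplicity, in order of non-decreasing absolute
value, and
\begin{equation}\label{eq:index}
n-1\le\varphi_n\le n .
\end{equation}

\begin{lemma}\label{lem:sector}
If $z_n\in\overline Q_{2m-\sigma}$, where $m\in\mathbb Z$ and $\sigma\in\{0,1\}$, then
\begin{equation}\label{eq:cong}
\tau\equiv2pm+(-1)^\sigma\varphi_n\pmod{2k}.
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in\overline Q_0$, away from the zeros and poles of $G$, the functions $u(\zeta^k)/k$ and
$v(\zeta^k)/k$ are branches of $\arg\bigl(\zeta^pf(\zeta^k)\bigr)$ and $\arg g(\zeta^k)$. Indeed,
this holds up to constant multiples of $2\pi/k$, and the rays $\zeta^k>0$ and $\zeta^k<0$,
respectively, show that no correction is needed.

Take $\zeta=z_ne_{-2m}$ if $\sigma=0$, and $\zeta=\overline{z_ne_{-2m}}$ if $\sigma=1$. Then
$\zeta\in\overline Q_0$ and $|G(\zeta)|=|\alpha|$, so $\zeta^k=\omega(|z_n|^k)$ by~\eqref{eq:arcs}.
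Consequently $G(\zeta)=|\alpha|e^{i\pi\varphi_n/k}$. By~\eqref{eq:sym}, the number $\alpha=G(z_n)$
equals $e_{2pm}G(\zeta)$ if $\sigma=0$ and $e_{2pm}\overline{G(\zeta)}$ if $\sigma=1$. Comparing
arguments gives~\eqref{eq:cong}.
\end{proof}

\begin{theorem}[{\cite[Theorem~19]{D15}}]\label{th:nonreal}
Let $G$ have the form~\eqref{eq:G} and let $\Im\alpha^k\ne0$. Then the $\alpha$-points $z_n$ are
simple, have pairwise distinct absolute values and satisfy $\Im z_n^k\ne0$. Two of them, $z_n$ and
$z_{n'}$, lie in the same sector if and only if $n\equiv n'\pmod{2k}$.

Suppose that $\alpha\in Q_{2q-\varkappa}$ and $z_n\in Q_{2m-\sigma}$, where $q,m\in\mathbb Z$ and
$\varkappa,\sigma\in\{0,1\}$. If $n+1\in I$, then $z_{n+1}\in Q_{2l-1+\sigma}$, where
\[
p(l+m)\equiv2q+1-\varkappa-\sigma\pmod k .
\]
\end{theorem}

\begin{proof}
Since $\tau$ is not an integer, neither is $\varphi_n$, by~\eqref{eq:cong}. So
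\eqref{eq:index} becomes $n-1<\varphi_n<n$. Thus different indices give different values of
$\varphi_n$, and hence of $|z_n|$. As the sequence repeats multiple points, this proves both the
simplicity and the separation. Also $\Im z_n^k\ne0$, since otherwise
$\alpha^k=U(z_n^k)/V(z_n^k)$ would be real.

Replace each side of~\eqref{eq:cong} by the nearest element of $\mathbb Z+\frac12$:
\begin{equation}\label{eq:explicit}
2q-\varkappa+\tfrac12\equiv2pm+(-1)^\sigma\bigl(n-\tfrac12\bigr)\pmod{2k}.
\end{equation}
Modulo $2$ this says that $\sigma\equiv n+\varkappa+1$. Once $\sigma$ is known,
\eqref{eq:explicit} determines $m$ modulo $k$. Conversely, $m$ and $\sigma$ determine $n$ modulo
$2k$. So the sector of $z_n$ and the residue of $n$ modulo $2k$ determine each other.

Since $\sigma$ alternates with $n$, we have $z_{n+1}\in Q_{2l-(1-\sigma)}$ for some $l$. Adding the
congruences~\eqref{eq:explicit} for $z_n$ and $z_{n+1}$ gives
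\[
4q-2\varkappa+1\equiv2p(l+m)-(-1)^\sigma\pmod{2k},
\]
which is the required relation because $(-1)^\sigma=1-2\sigma$.
\end{proof}

Now let $\Im\alpha^k=0$. Choose an integer $s$ with $\Im(\alpha e_{ps})=0$, that is, with
$\tau+ps\equiv0\pmod k$. Put
\[
z^*=\overline z\,e_{-2s},\qquad\qquad S_m=\overline Q_{2m}\cup\overline Q_{-2s-2m-1}.
\]
The reflection $z\mapsto z^*$ interchanges the two sectors forming $S_m$, and the sets
$S_0,\dots,S_{k-1}$ cover $\Cs$. Given an $\alpha$-point $z$, we write $z^-$ for any $\alpha$-point
of the next smaller absolute value and $z^+$ for any $\alpha$-point of the next larger one. Each
assertion about $z^-$, $z^+$ or $z^{++}$ is made on condition that this point exists.

\begin{theorem}[{\cite[Theorem~21]{D15}}]\label{th:real}
Let $G$ have the form~\eqref{eq:G}, let $\Im\alpha^k=0$, and let $z$ be an $\alpha$-point. Let
the integers $m,l$ satisfy $z\in S_m$ and $p(m-l)\equiv1\pmod k$.
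\begin{enumerate}[\upshape(a)]
\item The point $z$ is simple or double. The $\alpha$-points of absolute value $|z|$ are exactly
  $z$ and $z^*$, and they coincide if and only if $\Im z^k=0$.
\item If $z\ne z^*$, then $z$ and $z^*$ are simple and $z^+\in S_l$.
\item If $z=z^*$ and $\Arg z^+=\Arg z$, then $z$ and $z^+$ are simple, and both $\Arg z^-$ and
  $\Arg z^{++}$ differ from $\Arg z$.
\item If $z=z^*$ and $\Arg z^+\ne\Arg z$, then $z^+\in S_l$. Moreover, $z$ is simple if
  $\Arg z^-=\Arg z$ and double if $\Arg z^-\ne\Arg z$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:cong}, each $\varphi_n$ is an integer of the same parity as $\tau$. For an integer $h$
of this parity, \eqref{eq:index} shows that $\varphi_n=h$ exactly when $n\in\{h,h+1\}$. So the
sequence of $\alpha$-points splits into consecutive \emph{pairs}
\[
P_h=(z_h,z_{h+1}),\qquad h\equiv\tau\pmod2,
\]
of which only the first and the last can lack a member. Terms of equal absolute value have equal
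$\varphi_n$ and so belong to one pair. In particular, no multiplicity exceeds two, and each of
$z^-$, $z^+$ belongs to the pair of $z$ or to an adjacent pair.

Since $-2ps\equiv2\tau\pmod{2k}$, the congruence~\eqref{eq:cong} takes the same form for both sectors
of $S_m$: if a member of $P_h$ lies in $S_m$, then
\begin{equation}\label{eq:pair}
2pm\equiv\tau-h\pmod{2k}.
\end{equation}
This determines $m$ modulo $k$. Hence the pair $P_h$ containing $z$ lies in $S_m$, the pair
$P_{h+2}$ lies in $S_l$, and, as $k\ge2$, neither $P_{h-2}$ nor $P_{h+2}$ meets $S_m$. Thus
\emph{members of adjacent pairs have different arguments}.

By~\eqref{eq:sym}, $G(z^*)=e_{-2ps}\overline\alpha=\alpha$. Moreover $(z^*)^k=\overline z^{\,k}$,
and distinct $\alpha$-points have distinct $k$th powers, so $z=z^*$ if and only if $z^k$ is real. If
$z\ne z^*$, then these two points fill a pair, which proves (a) and (b) in this case.

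Let $z=z^*$. By what we have just seen, the other member of its pair, if any, is also fixed by the
reflection. Both then lie in $\overline Q_{2m}\cap\overline Q_{-2s-2m-1}$, which is a single ray
because $k\ge2$. Thus \emph{the members of this pair have equal arguments}, and (a) follows.
The two italicized statements show that $z^\pm$ belongs to the pair of $z$ if and only if
$\Arg z^\pm=\Arg z$. In case (c), the pair is therefore $(z,z^+)$, while $z^-$ and $z^{++}$ belong to
the adjacent pairs. In case (d), the point $z^+$ belongs to the next pair, and the pair of $z$ is
$(z^-,z)$ if $\Arg z^-=\Arg z$ and $(z,z)$ if $\Arg z^-\ne\Arg z$.
\end{proof}

\section{Location of the \texorpdfstring{$\alpha$}{alpha}-point nearest to the origin}

The formulae~\eqref{eq:explicit} and~\eqref{eq:pair} locate each $\alpha$-point in terms of its
index. To find the first $\alpha$-point, it remains to see where the numbering starts.

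\begin{corollary}[{cf.\ \cite[Theorems~22 and~23]{D15}}]\label{cor:first}
Suppose that $A_0=0$, that the products containing $c_\nu$ and $d_\mu$ are empty, and that $G$ has
$\alpha$-points. Then the least element of $I$ is $n_0=1+\min\{p,0\}$, and the following holds.
\begin{enumerate}[\upshape(a)]
\item If $\tau\notin\mathbb Z$, then the sector of $z_{n_0}$ is given by~\eqref{eq:explicit} with
  $n=n_0$.
\item If $\tau-n_0$ is an odd integer, let $2pm\equiv\tau-n_0+1\pmod{2k}$. Then $z_{n_0}$ is simple
  and differs from $z_{n_0+1}$ in both absolute value and argument. It lies on the ray
  $ze_{-2m}>0$ if $p>0$, and on the ray $ze_{-2m-1}>0$ if $p<0$.
\item If $\tau-n_0$ is an even integer, let $2pm\equiv\tau-n_0\pmod{2k}$. Then the first pair is
  $P_{n_0}$. Either it consists of a point of $Q_{2m}$ and its reflection, or it lies on one ray.
  The latter is possible only for $p=1$, with the ray $ze_{-2m-1}>0$, and for $p=-1$, with the ray
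  $ze_{-2m}>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $f(0)=g(0)=1$, so $D$ has order $\min\{p,0\}$ at the origin. This is the value of $N(r)$ for
small $r$, and~\eqref{eq:numbering} gives the value of $n_0$ and assertion (a).

In the open upper half-plane,
\[
u(w)-v(w)=p\Arg w+kA\Im w+k\sum_\nu\Arg\Bigl(1+\frac w{a_\nu}\Bigr)
-k\sum_\mu\Arg\Bigl(1-\frac w{b_\mu}\Bigr).
\]
Letting $w$ tend to the real line, we obtain
\begin{equation}\label{eq:rays}
z_n^k>0\ \Longrightarrow\ \varphi_n\in\{0,k,2k,\dots\},\qquad
z_n^k<0\ \Longrightarrow\ \varphi_n\in\{p,p+k,p+2k,\dots\}.
\end{equation}
In case (b), the point $z_{n_0}$ is the only member of $P_{n_0-1}$. It is therefore simple and fixed
by the reflection, and by~\eqref{eq:pair} it lies on a boundary ray of $Q_{2m}$. Since
$\varphi_{n_0}=\min\{p,0\}$ and $k$ does not divide $p$, \eqref{eq:rays} selects the stated ray.

In case (c), the pair $P_{n_0}$ lies in $S_m$ by~\eqref{eq:pair}, and the proof of
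Theorem~\ref{th:real} gives the two alternatives. In the second one, the pair lies on a boundary ray
of $Q_{2m}$. As $\varphi_{n_0}=n_0$, \eqref{eq:rays} then allows only $p=1$ with $z_{n_0}^k<0$, or
$p=-1$ with $z_{n_0}^k>0$.
\end{proof}

\end{document}
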